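\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathcal{R}}
\def\K{\mathcal{K}}
\def\KK{\mathbf{K}}
\def\D{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\id{\mathrm{id}}
\def\ls{\mathsf{s}}
\def\lt{\mathsf{t}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Unipotence and involutions on the $K$-theory of bimonoidal categories]{Unipotence and involutions on the $K$-theory of bimonoidal categories with anti-involution}
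\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter constructed a self-map $\tau$ of the $K$-theory of a bimonoidal category with anti-involution and stated that it is an involution. We show that $\tau$ can have infinite order, and we determine the relations that it satisfies in general: on $\pi_n$ they are generated by $(\tau^2-1)^n=0$. For braided bimonoidal categories and $n\geq 2$ the optimal exponent is $n-1$. We deduce that, after inverting $2$, the $K$-theory spectrum of every bimonoidal category with anti-involution carries a natural coherent involution which extends the known one for rings and bipermutative categories. We prove that no such extension exists unless $2$ is inverted, and that the involution is non-trivial for every braided bimonoidal groupoid with faithful translations and non-zero ring spectrum.
\end{abstract}

\maketitle

\section{Introduction}

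There are two ways of attaching algebraic $K$-theory to a bimonoidal category $\R$. One can form the ring spectrum $H\R$ and take its $K$-theory, or one can follow Baas, Dundas and Rognes \cite{BDR} and build a space $\K(\R)$ directly from matrices over $\R$. If $\R$ is a groupoid whose translation functors $A\oplus(-)$ are faithful, then by \cite[theorem 1.1]{BDRR}
$$\K(\R)\simeq K(H\R),$$
where the right hand side is formed with free modules.

Richter \cite{R} used the matrix model to transport the classical involution on the $K$-theory of a ring to this setting. Her input is an \emph{anti-involution}: an additive functor $\zeta$ with $\zeta\circ\zeta=\id$ and isomorphisms $\mu_{A,B}\colon\zeta(A\otimes B)\ra\zeta B\otimes\zeta A$. Any braiding of $\otimes$ is an example, with $\zeta=\id$. From these data she constructs a map $\tau\colon\K(\R)\ra\K(\R)$, and her main theorem \cite[theorem 4.8]{R} states that $\tau$ is always an involution. The proof does not examine $\tau^2$. This map is induced by the \emph{twist}
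$$\theta_{A,B}=\mu_{\zeta B,\zeta A}\circ\zeta(\mu_{A,B})\colon A\otimes B\ra A\otimes B.$$
The twist is the identity for rings, for bipermutative categories and in her applications to $K(ku)$, $K(ko)$ and $A(BBG)$, and there her theorem holds. For a braided category it is the double braiding.

We work out what is true in general. The theorem fails as stated: there is a braided bimonoidal groupoid, with the dual numbers $\Z[\varepsilon]/(\varepsilon^2)$ as objects, for which $\tau$ has infinite order on $\pi_3\K(\R)$ (Proposition \ref{prop:infinite}). On the other hand, for \emph{every} bimonoidal category with anti-involution and every $n\geq1$ we prove
$$(\tau^2-1)^n=0\quad\text{on }\pi_n\K(\R)$$
(Theorem \ref{thm:main}), and for braided $\R$ and $n\geq 2$ we prove
$$(\tau^2-1)^{n-1}=0\quad\text{on }\pi_n\K(\R)$$
(Theorem \ref{thm:braided}). Both exponents are optimal in every degree, and the first relation generates all polynomial relations that hold for arbitrary $\R$ (Theorem \ref{thm:sharp}).

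These relations allow us to correct $\tau$. After inverting $2$ we obtain a natural coherent action of $\Z/2\Z$ on the whole $K$-theory spectrum, for all $\R$, whose generator is homotopic to $\tau$ when the twist is trivial (Theorem \ref{thm:action}). Inverting $2$ cannot be avoided: otherwise no natural involution for braided bimonoidal categories, however it is defined, extends the one for bipermutative categories (Theorem \ref{thm:nogo}). Finally, we extend the non-triviality result of \cite{R} from the three examples above to all groupoids with faithful translations for which $\pi_0H\R$ is commutative and non-zero (Theorem \ref{thm:nontrivial}).

Since \cite{R} appeared, involutions on $K$-theory have been constructed for ring spectra with anti-involution and for $\infty$-categories with duality, see \cite{DO,HLS,C}. These theories start from a coherent duality, which an anti-involution in the above sense does not provide. For monoidal categories the twist occurs in the work of Beggs and Majid \cite[definition 2.3]{BM}, who call a bar category strong if it is trivial. Our correction $\tau(\tau^2)^{-1/2}$ is modelled on Drinfeld's unitarization of an $R$-matrix \cite[section 3]{Dr}. Qualitative unipotence results for self-equivalences go back to Dror and Zabrodsky \cite{DZ}.

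The exact exponents come from a simple observation: on a free bimonoidal category with anti-involution the twist is a coboundary, so $\tau^2$ acts trivially on each term of a free resolution. The lower bounds are proved with explicit cocycles on the bar construction. The comparison with $K(H\R)$ is used only in the last section.

\section{The $K$-theory spectrum of a bimonoidal category}\label{sec:K}

Bimonoidal categories are small and strict as in \cite[section 2]{R}. Thus they satisfy the axioms of \cite[definition 3.3]{EM}, the distributivity map $d_\ell\colon A\otimes B\oplus A'\otimes B\ra(A\oplus A')\otimes B$ is the identity, and $d_r$ is an isomorphism. The additive symmetry is $c_\oplus$, and $Gr$ denotes the group completion of a commutative monoid. A topological category can be replaced by its singular complex. The constructions of Sections \ref{sec:K}--\ref{sec:action} are then carried out in each simplicial degree, $\pi_0$ refers to the realization, and the proofs stay the same.

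\begin{defn}\cite[section 3]{BDR}
Let $M_m(\R)$ be the monoidal category of $m\times m$-matrices over $\R$. Its full subcategory $GL_m\R$ consists of the matrices that become invertible over the ring $Gr(\pi_0\R)$.

An object $(A,\phi)$ of $B_qGL_m\R$ consists of matrices $A^{ij}\in GL_m\R$ for $0\leq i<j\leq q$ and isomorphisms $\phi^{ijk}\colon A^{ij}\cdot A^{jk}\ra A^{ik}$ for $i<j<k$, such that $\phi^{ikl}(\phi^{ijk}\cdot\id)$ and $\phi^{ijl}(\id\cdot\phi^{jkl})$ agree under the associativity isomorphism. A morphism to $(B,\psi)$ is a family $f^{ij}\colon A^{ij}\ra B^{ij}$ with
\begin{equation}\label{eq:mor}
f^{ik}\phi^{ijk}=\psi^{ijk}(f^{ij}\cdot f^{jk}).
\end{equation}
With $A^{ii}$ the unit matrix, reindexing makes this a simplicial category $BGL_m\R$, and
$$\K(\R)=\Omega B\Big(\bigsqcup_{m\geq0}|BGL_m\R|\Big)$$
is the group completion with respect to block sum.
\end{defn}

The projection $B_qGL_m\R\ra(GL_m\R)^q$ to the matrices $A^{i-1,i}$ is an equivalence of categories. Osorno \cite{O} proved that $\K(\R)$ is an infinite loop space. We use a delooping on which transposition visibly acts.

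\begin{defn}
The category $\D_q(\R)$ has the same objects as $\bigsqcup_mB_qGL_m\R$. A morphism $(A,\phi)\ra(B,\psi)$, between objects of the same rank $m$, consists of permutations $\sigma_0,\ldots,\sigma_q\in\Sigma_m$ and morphisms $f^{ij}_{a,b}\colon A^{ij}_{a,b}\ra B^{ij}_{\sigma_ia,\sigma_jb}$ satisfying \eqref{eq:mor}, where $f^{ij}\cdot f^{jk}$ now includes the reordering of summands by $\sigma_j$. Block sums and block permutations turn $\D_\bullet(\R)$ into a simplicial permutative category. We apply Segal's machine \cite{Se} in each degree and call the realization $\KK(\R)$.
\end{defn}

\begin{lem}\label{lem:spectrum}
The connective spectrum $\KK(\R)$ has underlying infinite loop space $\K(\R)$.
\end{lem}
\begin{proof}
The rank $m$ part $\D_q(\R)_m$ is the Grothendieck construction for an action of $\Sigma_m^{q+1}$ on $B_qGL_m\R$. Hence there are homotopy fibre sequences
$$|B_qGL_m\R|\ra|\D_q(\R)_m|\ra(B\Sigma_m)^{q+1}.$$
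The bases are connected, so we still have a fibre sequence after realizing in $q$ \cite[theorem B.4]{BF}. The realization of the bases is that of a $0$-coskeleton and is contractible. Therefore $\bigsqcup_m|BGL_m\R|\ra|\D_\bullet(\R)|$ is a weak equivalence of monoids, and group completion commutes with realization.
\end{proof}

We have $\pi_0\K(\R)=\Z$. By the group completion theorem \cite{MS} the base point component satisfies
\begin{equation}\label{eq:gc}
H_*(\K(\R)_0)\cong\colim_m H_*(|BGL_m\R|),
\end{equation}
and block sum induces the Pontryagin product.

\section{The twist of an anti-involution}

\begin{defn}\cite[definition 3.1]{R}\label{def:anti}
An \emph{anti-involution} on $\R$ is a functor $\zeta\colon\R\ra\R$, strictly symmetric monoidal for $\oplus$ and with $\zeta\circ\zeta=\id$, together with natural isomorphisms $\mu_{A,B}\colon\zeta(A\otimes B)\ra\zeta B\otimes\zeta A$ such that
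\begin{enumerate}
\item[(a)] $\zeta(1)=1$ and $\mu_{1,A}=\id=\mu_{A,1}$,
\item[(b)] $(\id\otimes\mu_{A,B})\,\mu_{A\otimes B,C}=(\mu_{B,C}\otimes\id)\,\mu_{A,B\otimes C}$,
\item[(c)] $\mu_{A,B\oplus C}\,\zeta(d_r)=d_\ell\,(\mu_{A,B}\oplus\mu_{A,C})$ and $\mu_{A\oplus B,C}\,\zeta(d_\ell)=d_r\,(\mu_{A,C}\oplus\mu_{B,C})$.
\end{enumerate}
\end{defn}

A \emph{braided} bimonoidal category \cite[definition 5.1]{R} has a braiding $\beta$ of $\otimes$ such that $(\zeta,\mu)=(\id,\beta)$ satisfies (c). This pair is then an anti-involution \cite[proposition 5.4]{R}. The category is \emph{bipermutative} if $\beta$ is a symmetry. By a \emph{strict morphism} we mean a functor that preserves all of the structure on the nose.

\begin{lem}\label{lem:theta}
The twist $\theta_{A,B}=\mu_{\zeta B,\zeta A}\circ\zeta(\mu_{A,B})$ is a natural automorphism of $A\otimes B$. It is the identity if $A$ or $B$ is $0$ or $1$, and
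\begin{enumerate}
\item[(i)] $(\theta_{A,B}\otimes\id)\,\theta_{A\otimes B,C}=(\id\otimes\theta_{B,C})\,\theta_{A,B\otimes C}$,
\item[(ii)] $\theta_{A\oplus B,C}=\theta_{A,C}\oplus\theta_{B,C}$ and $\theta_{A,B\oplus C}\,d_r=d_r\,(\theta_{A,B}\oplus\theta_{A,C})$,
\item[(iii)] $\mu_{A,B}\,\zeta(\theta_{A,B})=\theta_{\zeta B,\zeta A}\,\mu_{A,B}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\mu_{A,B,C}$ for the map in (b). By naturality of $\mu$, both sides of (i) equal $\mu_{\zeta C,\zeta B,\zeta A}\circ\zeta(\mu_{A,B,C})$. For (ii), apply $\zeta$ to one of the equations in (c) and compose with the other. Both sides of (iii) are $\mu_{A,B}\,\zeta(\mu_{\zeta B,\zeta A})\,\mu_{A,B}$. The claim about $1$ follows from (a). The claim about $0$ follows from (ii), because $\oplus$ agrees with composition on the abelian group $\mathrm{Aut}(0)$.
\end{proof}

We adapt the notion of a balanced monoidal category from \cite{JS}.

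\begin{defn}
A \emph{balancing} of $(\R,\zeta,\mu)$ is a natural automorphism $\vartheta$ of the identity functor with $\vartheta_0=\id$, $\vartheta_1=\id$ and
$$\vartheta_{A\oplus B}=\vartheta_A\oplus\vartheta_B,\qquad\vartheta_{A\otimes B}=\theta_{A,B}\circ(\vartheta_A\otimes\vartheta_B).$$
\end{defn}

Let $\mathfrak{A}$ be either the category of all bimonoidal categories with anti-involution and strict morphisms, or its full subcategory given by $\zeta=\id$. In both cases the objects are small categories with additional operations subject to equations. So $\mathfrak{A}$ is the category of models of an essentially algebraic theory, and the forgetful functor to small categories has a left adjoint $F$, see \cite[chapters 1 and 3]{AR}. We need no description of $F$ beyond its universal property. The auxiliary category in the next proof is familiar for braided monoidal categories, compare \cite{St}.

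\begin{lem}\label{lem:free}
For every small category $\mathcal{C}$ the free object $F\mathcal{C}$ has a balancing, which is natural in $\mathcal{C}$.
\end{lem}
\begin{proof}
For $\cS\in\mathfrak{A}$ let $\cS^\Z$ be the category of pairs $(A,a)$ with $a\in\mathrm{Aut}(A)$. Its morphisms are the morphisms of $\cS$ that commute with the given automorphisms. Put $\zeta(A,a)=(\zeta A,\zeta a)$ and
$$(A,a)\oplus(B,b)=(A\oplus B,a\oplus b),\qquad(A,a)\otimes(B,b)=(A\otimes B,\theta_{A,B}(a\otimes b)),$$
with neutral objects $(0,\id)$ and $(1,\id)$. The product is strictly associative by Lemma \ref{lem:theta}(i) and naturality of $\theta$. The maps $c_\oplus$, $d_\ell$, $d_r$ and $\mu$ are morphisms of $\cS^\Z$ by naturality, (ii) and (iii). They satisfy the axioms because the projection $\cS^\Z\ra\cS$ is faithful. Thus this projection is a morphism of $\mathfrak{A}$.

The functor $C\mapsto(C,\id)$ extends to a strict morphism $F\mathcal{C}\ra(F\mathcal{C})^\Z$. By uniqueness of extensions it is a section of the projection and natural in $\mathcal{C}$. It has the form $A\mapsto(A,\vartheta_A)$, and $\vartheta$ is a balancing.
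\end{proof}

\section{The square of $\tau$ on $\K(\R)$}

Let $(\R,\zeta,\mu)$ be a bimonoidal category with anti-involution. Applying $\mu$ to each summand of a matrix product gives an isomorphism $\mu\colon\zeta(A\cdot B)^t\ra\zeta(B)^t\cdot\zeta(A)^t$. In the same way $\theta$ gives an automorphism $\theta$ of $A\cdot B$.

\begin{defn}\cite[definition 4.3]{R}
The functor $\tau\colon B_qGL_m\R\ra B_qGL_m\R$ is given by
$$(\tau A)^{ij}=\zeta(A^{q-j,q-i})^t,\qquad(\tau\phi)^{ijk}=\zeta(\phi^{q-k,q-j,q-i})^t\circ\mu^{-1},$$
and by $(\tau f)^{ij}=\zeta(f^{q-j,q-i})^t$ on morphisms.
\end{defn}

Richter proves that the $(\tau\phi)^{ijk}$ are again coherent \cite[lemma 4.5]{R}. The functor $\tau$ preserves block sums and satisfies $\tau d_i=d_{q-i}\tau$ and $\tau s_i=s_{q-i}\tau$. Combined with the reversal of barycentric coordinates it yields her map $\tau$ on $\K(\R)$. If we also reverse the list $(\sigma_0,\ldots,\sigma_q)$, we get a strict symmetric monoidal functor on $\D_q(\R)$. So $\tau$ is induced by a self-map of the spectrum $\KK(\R)$, which is natural for strict morphisms.

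\begin{prop}\label{prop:square}
We have $\tau^2(A,\phi)=(A,\phi\circ\theta^{-1})$. In particular $\tau$ is an automorphism, and $\tau^2=\id$ if $\theta=\id$. If $\R$ has a balancing, then $\tau^2$ is homotopic to the identity of $\KK(\R)$.
\end{prop}
\begin{proof}
The matrices and the morphisms are unchanged by $\tau^2$, while $\phi$ becomes
$$\zeta\big(\zeta(\phi)^t\circ\mu^{-1}\big)^t\circ\mu^{-1}=\phi\circ\big(\mu\circ\zeta(\mu)^t\big)^{-1}=\phi\circ\theta^{-1}.$$
Given a balancing, let $f^{ij}$ be $\vartheta$ on each entry of $A^{ij}$. Then
$$f^{ik}\circ\phi^{ijk}\circ\theta^{-1}=\phi^{ijk}\circ\theta^{-1}\circ\vartheta_{A^{ij}\cdot A^{jk}}=\phi^{ijk}\circ(f^{ij}\cdot f^{jk}).$$
Hence $f$ is a natural isomorphism from $\tau^2$ to the identity of $\D_q(\R)$. It commutes with block sums and with the simplicial operators, so it induces a homotopy of maps of spectra.
\end{proof}

We now resolve an arbitrary $\R$ by free objects. Invertible matrices need not lift to such a resolution, so we measure invertibility in $\R$. For a strict morphism $\cS\ra\R$ let $G_m\cS\subset M_m(\cS)$ be the preimage of $GL_m\R$. It is a union of components. These categories are closed under products, block sums, permutations of rows and columns, and $A\mapsto\zeta(A)^t$. Using them in place of $GL_m\cS$ we obtain a spectrum $\KK(\cS/\R)$ with an automorphism $\tau$. Lemma \ref{lem:spectrum}, formula \eqref{eq:gc} and Proposition \ref{prop:square} apply to it with the same proofs.

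For $\R\in\mathfrak{A}$ let $F_\bullet\ra\R$ be the standard simplicial resolution in $\mathfrak{A}$. Here $F_{-1}=\R$, and $F_s$ is free on the underlying category of $F_{s-1}$.

\begin{lem}\label{lem:ss}
There is a $\tau$-equivariant first quadrant spectral sequence
$$E^1_{s,t}=\pi_t\KK(F_s/\R)\Longrightarrow\pi_{s+t}\KK(\R).$$
The map $\tau^2$ is the identity on $E^1$, and $E^2_{s,0}=0$ for $s>0$.
\end{lem}
\begin{proof}
The unit of the adjunction gives extra degeneracies $F_{s-1}\ra F_s$. They are only functors, but they commute with the augmentations to $\R$. Applied to each matrix entry, they show that $(G_mF_\bullet)^q\ra(GL_m\R)^q$ realizes to a weak equivalence. The same follows for $B_qG_mF_\bullet\ra B_qGL_m\R$. Realizing in $q$ and group completing, we find
$$|[s]\mapsto\KK(F_s/\R)|\simeq\KK(\R).$$
We take the spectral sequence of this simplicial connective spectrum, on which $\tau$ acts. By Lemma \ref{lem:free} and Proposition \ref{prop:square}, $\tau^2$ is the identity on each $\pi_t\KK(F_s/\R)$. Finally $E^1_{\bullet,0}$ is the constant simplicial group $\Z$.
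\end{proof}

\begin{thm}\label{thm:main}
For every bimonoidal category with anti-involution $\R$ and every $n\geq1$,
$$(\tau^2-1)^n=0\quad\text{on }\pi_n\K(\R).$$
\end{thm}
\begin{proof}
By Lemma \ref{lem:ss}, $\pi_n\K(\R)$ has a $\tau$-invariant filtration whose quotients are the $n$ groups $E^\infty_{n-t,t}$, $1\leq t\leq n$. The map $\tau^2-1$ is zero on each of them.
\end{proof}

\section{Braided bimonoidal categories}

If $\zeta=\id$, the rig of components is commutative. We show that this removes a second row of the spectral sequence.

Let $S\ra R$ be a homomorphism from a commutative rig to a commutative ring. Put $P=Gr(S)$, let $W\subset P$ be the preimage of $R^\times$, and put $Q=W^{-1}P$. Write $G_m(S)$ and $G_m(P)$ for the monoids of matrices that become invertible over $R$. Such a matrix has determinant in $W$, so it is invertible over $Q$. Let $U\mapsto[U]\in H$ be the universal homomorphism from the monoid $\colim_mG_m(S)$ to an abelian group. The $2\times2$ block matrix in the following proof is taken from \cite[section 1]{BDRR}.

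\begin{lem}\label{lem:K1}
The natural map $H\ra K_1(Q)$ is an isomorphism.
\end{lem}
\begin{proof}
Conjugation by a permutation matrix does not change a class in $H$, so $[U\oplus V]=[U]+[V]$. The identity
$$e_{ij}(a)e_{jk}(1)=e_{ik}(a)e_{jk}(1)e_{ij}(a)$$
for distinct $i,j,k$ shows that elementary matrices over $S$ have class zero. Therefore
\begin{equation}\label{eq:triangular}
\left[\begin{pmatrix}U&0\\C&V\end{pmatrix}\right]=\left[(U\oplus1)\begin{pmatrix}1&0\\C&1\end{pmatrix}(1\oplus V)\right]=[U]+[V].
\end{equation}

We construct an inverse $d$. Write $X\in G_m(P)$ as $X_+-X_-$ with $X_\pm\in M_m(S)$, and set
$$\widetilde X=\begin{pmatrix}X_+&X_-\\1&1\end{pmatrix},\qquad d(X)=[\widetilde X].$$
Elementary operations over $P$ carry $\widetilde X$ to $X\oplus1$, so $\widetilde X\in G_{2m}(S)$. Adding one matrix to both $X_+$ and $X_-$ multiplies $\widetilde X$ by elementary matrices over $S$, and any two choices of $X_\pm$ agree after such additions. Thus $d$ is well defined. By \eqref{eq:triangular} we have $d(U)=[U]$ for $U\in G_m(S)$. From
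$$\widetilde{UX}=(U\oplus1)\widetilde X,\qquad(1\oplus U)\widetilde{XU}=\widetilde X(U\oplus U)$$
we get $d(UX)=[U]+d(X)=d(XU)$. The elementary matrices over $S$ generate the elementary group over $P$, so $d$ is invariant under elementary row and column operations over $P$.

Let $X,Y\in G_m(P)$ and $Z=\left(\begin{smallmatrix}X&0\\C&Y\end{smallmatrix}\right)$. We can choose $\widetilde Z$ to be conjugate, by a permutation, to a block triangular matrix with diagonal blocks $\widetilde X$ and $\widetilde Y$. So $d(Z)=d(X)+d(Y)$. For $C=1$, elementary operations carry $Z$ to $\left(\begin{smallmatrix}0&-XY\\1&0\end{smallmatrix}\right)$ and then to $XY\oplus1$. Hence
$$d(XY)=d(X)+d(Y)=d(X\oplus Y).$$

Every element of $GL_m(Q)$ has the form $X/w$ with $X\in G_m(P)$ and $w\in W$. As scalars are central, $d(X/w)=d(X)-m\,d(w)$ is well defined, multiplicative and compatible with stabilization. It defines $d\colon K_1(Q)\ra H$. This is the inverse, because $d(U)=[U]$ and because $\widetilde X$ and $X$ have the same class in $K_1(Q)$.
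\end{proof}

\begin{lem}\label{lem:row}
Suppose that $\zeta=\id$, and form $F_\bullet$ in the category $\mathfrak{A}$ defined by this condition. Then $E^2_{s,1}=0$ for $s>0$.
\end{lem}
\begin{proof}
Put $R=Gr(\pi_0\R)$ and $S_s=\pi_0F_s$, and define $P_s$, $W_s$ and $Q_s$ as above. The group $H_1(|BG_mF_s|)$ is the universal abelian group of the monoid $\pi_0G_mF_s=G_m(S_s)$. By \eqref{eq:gc} and Lemma \ref{lem:K1} we get $E^1_{s,1}\cong K_1(Q_s)$.

The map $Q_s\ra R$ is onto, and every element that maps to a unit is a unit. Hence its kernel is a radical ideal and $SK_1(Q_s)\cong SK_1(R)$, see \cite[section III.2]{W}. Moreover $Q_s^\times$ is the group completion of the multiplicative monoid $W_s$. So, as simplicial groups,
$$E^1_{\bullet,1}\cong Gr(W_\bullet)\times SK_1(R),$$
and the second factor is constant.

For a commutative monoid $N$, the map $BN\ra BGr(N)$ is a weak equivalence by Quillen's Theorem A, since the translation category of $N$ on $Gr(N)$ is filtered. Consequently $Gr$ preserves weak equivalences of simplicial commutative monoids. Now $S_\bullet\ra\pi_0\R$ is a weak equivalence because of the extra degeneracies. Hence so is $P_\bullet\ra R$. Restricting to components, so is $W_\bullet\ra R^\times$, and therefore so is $Gr(W_\bullet)\ra R^\times$. This proves the claim.
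\end{proof}

\begin{thm}\label{thm:braided}
Let $\R$ be a braided bimonoidal category or, more generally, a bimonoidal category with an anti-involution for which $\zeta=\id$. Then for $n\geq2$
$$(\tau^2-1)^{n-1}=0\quad\text{on }\pi_n\K(\R).$$
In particular $\tau^2=1$ on $\pi_n\K(\R)$ for $n\leq2$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:ss} and \ref{lem:row}, only the $n-1$ quotients $E^\infty_{n-t,t}$ with $2\leq t\leq n$ can be non-zero. The case $n=1$ of the last statement is part of Theorem \ref{thm:main}, and $\tau=1$ on $\pi_0$.
\end{proof}

The argument also applies to ring spectra that are not presented by a category.

\begin{prop}
Let $\mathbf{R}$ be a connective $E_2$-ring spectrum. Let $\tau$ be the automorphism of $K(\mathbf{R})$ given by the equivalence $\mathbf{R}\simeq\mathbf{R}^{op}$ that comes from a half rotation of the plane, followed by the duality equivalence $K(\mathbf{R}^{op})\simeq K(\mathbf{R})$. Then $(\tau^2-1)^{n-1}=0$ on $K_n(\mathbf{R})$ for $n\geq2$.
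\end{prop}
\begin{proof}
We may assume $\mathbf{R}\neq0$. The duality equivalences for $\mathbf{R}$ and $\mathbf{R}^{op}$ are natural and inverse to each other, so $\tau^2$ is induced by the full rotation $\Theta\colon\mathbf{R}\ra\mathbf{R}$. The action of $SO(2)$ on the little discs operad makes $\Theta$ a natural automorphism of $E_2$-rings whose underlying map of spectra is the identity. On a free $E_2$-ring it is therefore homotopic to the identity as an $E_2$-map.

Let $F_\bullet\ra\mathbf{R}$ be the standard resolution by free $E_2$-rings on connective spectra. Define $\KK(F_s/\mathbf{R})$ as the spectrum of the symmetric monoidal $\infty$-category of finitely generated free $F_s$-modules and those maps that become invertible over $\pi_0\mathbf{R}$. The resolution is split as a simplicial spectrum, so Lemma \ref{lem:ss} holds with $\Theta$ in place of $\tau^2$, and the abutment is $K_n(\mathbf{R})$ for $n\geq 1$. Lemma \ref{lem:row} holds with the commutative rings $S_s=\pi_0F_s$. We conclude as before.
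\end{proof}

\section{A group action away from the prime two}\label{sec:action}

The next result recovers, for all $\R$ and on the level of spectra, the splitting into a symmetric and an antisymmetric part that is noted in \cite[section 4]{R}.

\begin{thm}\label{thm:action}
For every bimonoidal category with anti-involution $\R$ there is a natural splitting
$$\KK(\R)[\tfrac12]\simeq\KK(\R)^s\times\KK(\R)^a$$
and a natural homotopy coherent action of $\Z/2\Z$ on $\KK(\R)[\frac12]$ whose generator $\iota$ is $+1$ on the first factor and $-1$ on the second. On $\pi_n$, $n\geq1$, it is given by
\begin{equation}\label{eq:iota}
\iota=\tau\sum_{j=0}^{n-1}\binom{-1/2}{j}(\tau^2-1)^j.
\end{equation}
If $\R$ has a balancing, for instance if $\R$ is a ring with anti-involution or a bipermutative category, then $\iota$ is homotopic to $\tau$.
\end{thm}
\begin{proof}
Put $X=\KK(\R)[\frac12]$. Let $\KK(\R)^s$ and $\KK(\R)^a$ be the telescopes of the self-maps $1+\tau$ and $1-\tau$ of $X$. We form them in the stable $\infty$-category of functors from $\mathfrak{A}$ to spectra, so they are natural in $\R$. By Theorem \ref{thm:main}, $\pi_nX$ is a module over
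$$\Z[\tfrac12][T]/(T^2-1)^n\cong\Z[\tfrac12][T]/(T-1)^n\times\Z[\tfrac12][T]/(T+1)^n$$
for $n\geq1$, with $T$ acting as $\tau$. On $\pi_0X$ we have $\tau=1$. The element $1+T$ is invertible in the first factor and nilpotent in the second, and conversely for $1-T$. So $X\ra\KK(\R)^s\times\KK(\R)^a$ is an equivalence. We let $\Z/2\Z$ act trivially on $\KK(\R)^s$, and through the sign representation $\sigma$ on $\KK(\R)^a\simeq S^{\sigma-1}\wedge\KK(\R)^a$.

The binomial coefficients in \eqref{eq:iota} lie in $\Z[\frac12]$. The right hand side defines an element of the above ring whose square is $1$ and which is congruent to $T$ modulo nilpotent elements. Since $2$ is invertible, the only such element is $(1,-1)$. This proves \eqref{eq:iota}.

If $\R$ has a balancing, then $(1\pm\tau)/2$ are complementary idempotents in $[X,X]$ by Proposition \ref{prop:square}. The two telescopes are the corresponding summands, and $\tau$ is homotopic to $\pm1$ on them.
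\end{proof}

\section{Examples}

All categories in this section are groupoids with faithful translations, so their $K$-theory is that of a ring spectrum.

\subsection{Trace cocycles}
Let $X_m(\R)$ be the simplicial set of objects of $BGL_m\R$.

\begin{lem}\label{lem:objects}
If $\R$ is a groupoid, then $|X_m(\R)|\ra|BGL_m\R|$ is a weak equivalence.
\end{lem}
\begin{proof}
A string of $p$ morphisms in $B_qGL_m\R$ amounts to its source $(A,\phi)$ together with an arbitrary string of $p$ isomorphisms starting at each $A^{ij}$. Given a monotone map $\alpha\colon[q]\ra[1]$, replace the strings with $\alpha(j)=0$ by identities. This is a simplicial deformation retraction of the $p$-th level of the nerve onto the zeroth level.
\end{proof}

On homology, $\tau$ is induced by the chain map that sends a $q$-simplex $x$ to $(-1)^{q(q+1)/2}\tau x$.

We detect classes with a cochain version of the Dennis trace. Fix a rig homomorphism $\pi_0\R\ra\Z$ and write $\bar A\in GL_m(\Z)$ for the image of $A\in GL_m\R$. A \emph{matrix $q$-cochain} with values in an abelian group $V$ assigns a matrix $f(x)\in M_m(V)$ to each $q$-simplex $x=(A,\phi)$ of each $X_m(\R)$. We put
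$$\delta f(x)=\bar A^{01}f(d_0x)+\sum_{r=1}^{q}(-1)^rf(d_rx)+(-1)^{q+1}f(d_{q+1}x)\bar A^{q,q+1}$$
on $(q+1)$-simplices, and
$$(\tr f)(x)=\trace\big(f(x)(\bar A^{0q})^{-1}\big).$$
If $f$ or $g$ has integral values, $f\cup g$ is the matrix product of the values on the front and back faces. Multiplication by $(\bar A^{0q})^{-1}$ identifies matrix cochains with cochains in the local system $M_m(V)$, with the conjugation action, and it respects cup products. Hence $\tr$ is a cochain map to ordinary cochains. As the trace pairing is symmetric, $\tr(f\cup g)$ is cohomologous to $(-1)^{|f||g|}\tr(g\cup f)$ for cocycles $f$ and $g$.

Call a matrix cocycle of degree $n\geq1$ \emph{additive} if it preserves block sums and vanishes on the degeneracies of the vertices. All matrix cocycles below are additive. By \eqref{eq:gc}, the trace of such a cocycle defines a homomorphism $H_n(\K(\R)_0)\ra V$, which vanishes on products of classes of positive degree. We evaluate it on $\pi_n\K(\R)$ through the Hurewicz map.

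\begin{lem}\label{lem:detect}
Let $f$ be an additive integral matrix $n$-cocycle and $z\in H_n(X_m(\R);\Q)$. There is a class $y\in\pi_n\K(\R)\otimes\Q$ with $(\tr f)(\tau^jy)=(\tr f)(\tau^jz)$ for all $j\geq0$.
\end{lem}
\begin{proof}
The rational homology of a connected infinite loop space is the free graded commutative algebra on its rational homotopy. So $z$ is the sum of a Hurewicz image and a decomposable class, and $\tau$ preserves decomposable classes.
\end{proof}

For commuting elements $g_1,\ldots,g_n$ of a monoid we use the cycle
$$\{g_1,\ldots,g_n\}=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\,[g_{\sigma1}|\cdots|g_{\sigma n}]$$
in its bar complex.

\subsection{Braidings over the dual numbers}
Let $D=\Z[\varepsilon]/(\varepsilon^2)$, and write $a=\bar a+\dot a\varepsilon$ for elements of $D$ and for matrices over $D$. Let $V$ be an abelian group and $c\in V$. The groupoid $\R(V,c)$ has object set $D$, and its only morphisms are automorphisms $(a,v)$ of $a$, for $v\in V$, which compose by addition in $V$. We define
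$$(a,v)\oplus(b,w)=(a+b,v+w),\qquad(a,v)\otimes(b,w)=(ab,\bar aw+\bar bv),\qquad\beta_{a,b}=(ab,\dot a\dot b\,c),$$
and take $c_\oplus$, $d_\ell$ and $d_r$ to be identities. The expression $\dot a\dot b\,c$ is additive and satisfies the Leibniz rule in each variable. This gives condition (c) of Definition \ref{def:anti} and the two hexagon axioms. So $\R(V,c)$ is a braided bimonoidal category, and it is bipermutative if and only if $2c=0$. The underlying bimonoidal category does not depend on $c$ and is functorial in $V$. In particular $K_3(D)=\pi_3\K(\R(0,0))$ is a direct summand of $\pi_3\K(\R(V,c))$.

In a simplex of $X_m(\R(V,c))$ we have $A^{ij}A^{jk}=A^{ik}$, and the $\phi^{ijk}$ are matrices over $V$ with
$$\phi^{ikl}+\phi^{ijk}\bar A^{kl}=\phi^{ijl}+\bar A^{ij}\phi^{jkl}.$$
Thus $\ell(x)=\dot A^{01}$ and $u(x)=\phi^{012}$ are matrix cocycles of degrees $1$ and $2$. They define homomorphisms
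$$\omega=\tr(\ell\cup\ell\cup\ell)\colon\pi_3\K(\R(V,c))\ra\Z,\qquad\chi=\tr(\ell\cup u)\colon\pi_3\K(\R(V,c))\ra V.$$
The map $\chi$ is natural in $V$ and vanishes on $K_3(D)$.

\begin{lem}\label{lem:chi}
We have $\omega\circ\tau=\omega$ and $\chi\circ\tau=\chi-\omega\cdot c$.
\end{lem}
\begin{proof}
In degree $3$ the sign $(-1)^{q(q+1)/2}$ is $+1$. For a $3$-simplex $x$ we have $(\tau A)^{ij}=(A^{3-j,3-i})^t$ and
$$(\tau\phi)^{123}=\big(\phi^{012}-\dot A^{01}\dot A^{12}c\big)^t.$$
The trace is invariant under transposition, so $\omega(\tau x)=\omega(x)$ and
$$\chi(\tau x)=\trace\big((\phi^{012}-\dot A^{01}\dot A^{12}c)\,\dot A^{23}(\bar A^{03})^{-1}\big)=\tr(u\cup\ell)(x)-\omega(x)c.$$
Finally $\tr(u\cup\ell)$ is cohomologous to $\chi$.
\end{proof}

The following class is built from the matrices that Loday \cite{L} used for his higher symbols.

\begin{lem}\label{lem:y}
There is a class $y\in K_3(D)$ such that $\omega(y)=3$ and such that $\tau y-y$, formed in $K_3(D)$, has finite order.
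\end{lem}
\begin{proof}
The elementary matrices $g_1=e_{12}(\varepsilon)$, $g_2=e_{23}(\varepsilon)$ and $g_3=e_{31}(\varepsilon)$ commute. Put $z=\{g_1,g_2,g_3\}$. Each even permutation contributes $1$ to $\omega(z)$ and each odd one contributes $0$, so $\omega(z)=3$. The space $BE(D)^+$ is simply connected, so its Hurewicz map is onto in degree $3$. Let $y$ be a preimage of $z$.

We have $\tau z=-\{g_1^t,g_2^t,g_3^t\}$. Conjugation by the transposition $(12)$ carries this cycle to $-\{g_1,g_3,g_2\}=z$. So $\tau y-y$ has zero Hurewicz image in $H_3(BGL(D)^+)$, and that Hurewicz map is rationally injective.
\end{proof}

\begin{prop}\label{prop:infinite}
For the braided bimonoidal groupoid $\R=\R(\Z,1)$, the map $\tau$ has infinite order on $\pi_3\K(\R)\otimes\Q$. In particular no positive power of $\tau$ is homotopic to the identity.
\end{prop}
\begin{proof}
Regard $y$ as an element of $\pi_3\K(\R)$. By Lemma \ref{lem:chi}, $\chi(\tau^jy)=-3j$.
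\end{proof}

By Theorem \ref{thm:braided}, this cannot happen for a braided category in any lower degree. The same family shows that Theorem \ref{thm:action} has no integral version, even on a single homotopy group.

\begin{thm}\label{thm:nogo}
Let $\Lambda\subset\Q$ be a subring with $\frac12\notin\Lambda$. There is no family of group automorphisms $\iota$ of $\pi_3\K(\R)\otimes\Lambda$, defined for all braided bimonoidal groupoids $\R$ and natural for strict morphisms, such that $\iota^2=1$ for all $\R$ and $\iota=\tau$ for bipermutative $\R$.
\end{thm}
\begin{proof}
Suppose that $\iota$ exists. Write $G(V)=\pi_3\K(\R(V,c))\otimes\Lambda$, which does not depend on $c$, and write $\iota_{V,c}$ for the involution on it. A homomorphism $h\colon V\ra V'$ induces $h_*\colon G(V)\ra G(V')$, with $h_*\iota_{V,c}=\iota_{V',h(c)}h_*$ and $\chi h_*=h\chi$. Let $N$ be the kernel of $G(\Z)\ra G(0)$.

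We first show that
\begin{equation}\label{eq:kernel}
\chi(\iota_{\Z,1}w)=\chi(w)\quad\text{for }w\in N.
\end{equation}
Let $w'\in G(\Z^2)$ be the image of $w$ under the inclusion of the second summand, and put $(\alpha_1,\alpha_2)=\chi(\iota_{\Z^2,(1,0)}w')\in\Lambda^2$. The first projection sends $w'$ to $0$, so $\alpha_1=0$. The second projection sends $w'$ to $w$ and has the bipermutative target $\R(\Z,0)$. So $\alpha_2=\chi(w)$ by Lemma \ref{lem:chi}. The sum of the two projections sends $w'$ to $w$ and has target $\R(\Z,1)$. So $\chi(\iota_{\Z,1}w)=\alpha_1+\alpha_2$, which proves \eqref{eq:kernel}.

Now take $y\in G(0)\subset G(\Z)$ from Lemma \ref{lem:y}, and let $y'\in G(0)$ be its image under $\iota_{0,0}=\tau$. By naturality $\iota_{\Z,1}y=y'+w$ with $w\in N$, and hence $\chi(\iota_{\Z,1}y)=\chi(w)$. As $y'-y$ has finite order and $\Lambda$ is torsion free, also $\chi(\iota_{\Z,1}y')=\chi(w)$. With \eqref{eq:kernel} we obtain
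$$0=\chi(y)=\chi(\iota_{\Z,1}^2y)=\chi(\iota_{\Z,1}y')+\chi(\iota_{\Z,1}w)=2\chi(w).$$
Thus $\chi(\iota_{\Z,1}y)=0$, and reduction modulo $2$ gives $\chi(\iota_{\Z/2,1}y)=0$. But $\R(\Z/2,1)$ is bipermutative, so Lemma \ref{lem:chi} gives $\chi(\iota_{\Z/2,1}y)=-3$. This is not zero in $\Lambda/2\Lambda$.
\end{proof}

\subsection{Labelled words}
We construct one bimonoidal groupoid $\cL$ with two anti-involutions, which realize the exponents of Theorems \ref{thm:main} and \ref{thm:braided} in all degrees at once.

Let $L$ be the free abelian group on $g_1,g_2,\ldots$. We use \emph{ordinary letters} $\langle g\rangle$ for $g\in L$ and two \emph{special letters} $\ls$ and $\lt$. They are multiplied by
$$\langle g\rangle\langle h\rangle=\langle g+h\rangle,\qquad\langle g\rangle\ls=\ls\langle g\rangle=\ls,\qquad\langle g\rangle\lt=\lt\langle g\rangle=\lt,$$
and the product of two special letters is undefined. The objects of $\cL$ are the finite words in these letters. A morphism is a bijection of positions that preserves letters, together with a \emph{label} in $L$ at each special letter. Labels add under composition. The sum is concatenation. The word $A\otimes B$ lists in lexicographic order all defined products $ab$ of a letter of $A$ with a letter of $B$. In a product of morphisms, $ab$ inherits the label of its special factor. With the evident unlabelled bijections as $c_\oplus$ and $d_r$, this is a bimonoidal groupoid with unit $\langle0\rangle$.

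For $\kappa\in\{0,1\}$ we define an anti-involution, and we write $\cL_\kappa$ for the result. If $\kappa=1$, let $\zeta=\id$. If $\kappa=0$, let $\zeta$ interchange $\ls$ and $\lt$ and keep ordinary letters and labels. Put
$$\nu(\lt,\langle g\rangle)=g,\qquad\nu(a,b)=0\text{ for all other pairs of letters}.$$
In both cases $\mu_{A,B}$ sends the position $(a,b)$ to the position $(b,a)$, with label $\nu(a,b)$ if $ab$ is special. Conditions (a) and (c) of Definition \ref{def:anti} are immediate. Whenever $abc$ is defined we have
$$\nu(ab,c)=\nu(a,c)+\nu(b,c),\qquad\nu(a,bc)=\nu(a,b)+\nu(a,c).$$
These equations give (b), and they show that $\cL_1$ is braided. The twist is the identity on positions and has label $\nu(a,b)+\nu(\zeta b,\zeta a)$ at $(a,b)$. In particular
\begin{equation}\label{eq:twistL}
\theta_{\lt,\langle g\rangle}=g,\qquad\theta_{\langle g\rangle,\lt}=\kappa g.
\end{equation}

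Let $\bar A$ count the ordinary letters in each entry of $A$. This is a rig homomorphism. Counting the letters $\ls$ in each entry of $A^{01}$ defines a matrix $1$-cocycle $\ell$.

Fix $k\geq0$. We define a matrix $(k+1)$-cochain $u_k$ from the letters $\lt$. Let $\det\colon L^k\ra\Z$ be the determinant of the first $k$ coordinates, which is $1$ for $k=0$. Then
$$\vol(v_0,\ldots,v_k)=\det(v_1-v_0,\ldots,v_k-v_{k-1})$$
is a translation invariant $k$-cocycle on the simplicial set $[r]\mapsto L^{r+1}$.

Let $x=(A,\phi)$ be a $q$-simplex, and let $e$ be an occurrence of $\lt$ in an entry of $A^{0q}$. Under the isomorphism $A^{01}\cdots A^{q-1,q}\ra A^{0q}$ it comes from a product of $q$ letters. Exactly one of them is $\lt$, say the one from $A^{p,p+1}$, and the others are ordinary. We write $p=p(e)$. For $0\leq a\leq p<b\leq q$ let $v_e(a,b)\in L$ be the label at $e$ of the isomorphism
$$A^{0a}\cdot A^{ab}\cdot A^{bq}\ra A^{0q}$$
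given by $\phi$. Brackets do not matter here, since the associativity isomorphisms are unlabelled. The function $v_e$ is defined on the vertices of the prism $\Delta^p\times\Delta^{q-p-1}$, so it determines a simplicial map from this prism to $L^{\bullet+1}$. If $q=k+1$, let $\vol(e)$ be the value of $\vol$ on the image of the fundamental chain of the prism, that is, of the signed sum over shuffles. We put
$$u_k(x)_{i,j}=\sum_{e}(-1)^{p(e)}\vol(e),$$
where $e$ runs through the occurrences of $\lt$ in $A^{0,k+1}_{i,j}$.

\begin{lem}
The matrix cochain $u_k$ is an additive cocycle.
\end{lem}
\begin{proof}
Additivity is clear. Let $x$ be a $q$-simplex with $q=k+2$. We group the terms of $\delta u_k(x)$ by the occurrences $e$ of $\lt$ in $A^{0q}$. Put $p=p(e)$.

For $0<r<q$, the letter $e$ contributes one term to $u_k(d_rx)$, and its vertex function is the restriction of $v_e$ to the face of the prism that omits $r$. A term of $\bar A^{01}u_k(d_0x)$ is indexed by an ordinary letter of $A^{01}$ and a letter $\lt$ of $A^{1q}$. Under $\phi^{01q}$ such pairs correspond to the $e$ with $p\geq1$. By coherence, the vertex function of this term differs from the restriction of $v_e$ by a constant, namely the label of $\phi^{01q}$ at $e$. This does not change the volume. In the same way the terms of $u_k(d_qx)\bar A^{q-1,q}$ correspond to the $e$ with $p\leq q-2$.

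So $e$ contributes exactly once for each codimension one face of its prism. In $d_rx$ its index is $p-1$ if $r\leq p$, and $p$ if $r>p$. Its total contribution is therefore $(-1)^{p-1}$ times the value of $\vol$ on
$$\partial\Delta^p\times\Delta^{q-p-1}+(-1)^p\Delta^p\times\partial\Delta^{q-p-1}=\partial(\Delta^p\times\Delta^{q-p-1}).$$
This value is zero because $\vol$ is a cocycle.
\end{proof}

Let $\cL'\subset\cL$ be the bimonoidal subcategory of morphisms whose labels are all zero.

\begin{lem}\label{lem:value}
Let $x$ be a $(k+1)$-simplex of $X_m(\cL')$, let $\lambda\geq0$, and let $\tau$ belong to $\cL_\kappa$. If $e$ comes from the product $\langle h_1\rangle\cdots\langle h_p\rangle\,\lt\,\langle h_{p+1}\rangle\cdots\langle h_k\rangle$, then its contribution to $u_k(\tau^{2\lambda}x)$ is
$$\binom kp\kappa^p\lambda^k\det(h_1,\ldots,h_k),$$
with the convention $0^0=1$.
\end{lem}
\begin{proof}
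By Proposition \ref{prop:square}, $\tau^{2\lambda}$ replaces $\phi$ by $\phi\circ\theta^{-\lambda}$. With \eqref{eq:twistL} we get
$$v_e(a,b)=-\lambda\big(\kappa(h_1+\cdots+h_a)+h_b+\cdots+h_k\big).$$
The successive increments of $v_e$ are $-\lambda\kappa h_1,\ldots,-\lambda\kappa h_p$ in the first variable and $\lambda h_{p+1},\ldots,\lambda h_k$ in the second. The sign of a shuffle cancels the sign from reordering the columns of the determinant. So each of the $\binom kp$ shuffles contributes $(-\kappa)^p\lambda^k\det(h_1,\ldots,h_k)$ to $\vol(e)$.
\end{proof}

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[]
\item Let $n\geq1$ and $P\in\Z[T]$. Then $P(\tau)=0$ on $\pi_n\K(\R)$ for all bimonoidal categories with anti-involution $\R$ if and only if $(T^2-1)^n$ divides $P$. The minimal polynomial of $\tau$ on $\pi_n\K(\cL_0)\otimes\Q$ is $(T^2-1)^n$.
\item For the braided bimonoidal groupoid $\cL_1$ and every $n\geq2$, the map $(\tau^2-1)^{n-2}$ is non-zero on $\pi_n\K(\cL_1)\otimes\Q$.
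\end{enumerate}
\end{thm}
\begin{proof}
The automorphism groups in $\cL'$ are finite. So $B_qGL_m\cL'\ra GL_m(\pi_0\cL)^q$ is a rational homology equivalence for all $q$. By Lemma \ref{lem:objects}, so is the surjection from $X_m(\cL')$ to the nerve of the monoid $GL_m(\pi_0\cL)$. Lemma \ref{lem:value} shows that the restrictions of $(\tr u_k)\circ\tau^{2\lambda}$ and $\tr(\ell\cup u_k)\circ\tau^{2\lambda}$ to $X_m(\cL')$ descend to this nerve. We can therefore specify rational classes, and evaluate these cocycles on them, by cycles over the rig $\pi_0\cL$.

For (1), put $k=n-1$ and $\kappa=0$, and consider
$$z=\{1+\lt,\langle g_1\rangle,\ldots,\langle g_k\rangle\}$$
in $GL_1(\pi_0\cL)$. All its matrices have $\bar A=1$. In Lemma \ref{lem:value} only $p=0$ contributes, so $(\tr u_k)(\tau^{2\lambda}z)=k!\,\lambda^k$. The first paragraph also applies to the subcategory of words without $\ls$, so we can represent $z$ by simplices without this letter. Their images under odd powers of $\tau$ contain no $\lt$. Hence
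$$(\tr u_k)(\tau^jz)=\frac{k!}{2^{k+1}}\big(1+(-1)^j\big)j^k\qquad\text{for all }j\geq0.$$
The minimal linear recurrence of this sequence has characteristic polynomial $(T-1)^{k+1}(T+1)^{k+1}$. If $P(\tau)=0$ on $\pi_n\K(\cL_0)\otimes\Q$, then by Lemma \ref{lem:detect} the sequence satisfies the recurrence given by $P$. So the monic polynomial $(T^2-1)^n$ divides $P$. The converse is Theorem \ref{thm:main}.

For (2), put $k=n-2$ and $\kappa=1$, and consider
$$z=\{e_{12}(\ls),\,e_{21}(\lt),\,\mathrm{diag}(\langle g_1\rangle,1),\ldots,\mathrm{diag}(\langle g_k\rangle,1)\}$$
in $GL_2(\pi_0\cL)$. These matrices commute, since $\ls\lt=\lt\ls=0$ and ordinary letters act trivially on special ones. Again $\bar A=1$ for all of them. A term of $z$ can contribute to $\tr(\ell\cup u_k)(\tau^{2\lambda}z)$ only if it begins with $e_{12}(\ls)$. The trace then picks out the $(2,1)$-entry of $u_k$ on the remaining matrices, whose product has a single letter $\lt$ in this entry. A diagonal matrix that precedes $e_{21}(\lt)$ supplies the letter $\langle0\rangle$ and makes the determinant zero. Each of the $k!$ terms that begin with $e_{12}(\ls),e_{21}(\lt)$ contributes $\lambda^k$. Thus
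$$\tr(\ell\cup u_k)(\tau^{2\lambda}z)=k!\,\lambda^k,\qquad\tr(\ell\cup u_k)\big((\tau^2-1)^kz\big)=(k!)^2\neq0,$$
and Lemma \ref{lem:detect} completes the proof.
\end{proof}

\begin{rem}
For braided categories, Theorems \ref{thm:braided} and \ref{thm:sharp} determine the least power of $\tau^2-1$ that vanishes on $\pi_n$. They leave open whether some other proper divisor of $(T^2-1)^{n-1}$ gives a relation for all braided $\R$.
\end{rem}

\section{Non-triviality}

We use the following facts about the classical involution, which agrees with $\tau$ on rings \cite[proposition 4.12]{R}. For $n=5,9,13,\ldots$ the group $K_n(\Z)\otimes\Q\cong K_n(\Q)\otimes\Q$ is non-zero \cite{Bo}, and $\tau$ acts on it by $-1$ \cite[lemma 2.4]{FH}. Furthermore $K_{2i-1}(\F_p)$ is cyclic of order $p^i-1$ and injects into $K_{2i-1}$ of every finite extension of $\F_p$. Here $\tau$ is the Adams operation $\psi^{-1}$ and acts by $(-1)^i$, see \cite{Q} and \cite[sections IV.1 and IV.5]{W}. The rational part of the next proof extends the argument for \cite[proposition 8.1]{R}.

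\begin{thm}\label{thm:nontrivial}
Let $\R$ be a bimonoidal groupoid with faithful translations and with an anti-involution. Assume that the ring $R=Gr(\pi_0\R)$ is commutative and non-zero. Then $\pi_n\KK(\R)^a\neq0$ for infinitely many $n\equiv1\bmod4$. In these degrees neither $\iota$ nor $\tau$ is the identity.
\end{thm}
\begin{proof}
The projection from $\R$ to the discrete category $R$ is a strict morphism. It induces a $\tau$-equivariant map $\rho\colon\pi_n\K(\R)\ra K_n(R)$, which by \cite[theorem 1.1]{BDRR} is the map $K_n(H\R)\ra K_n(R)$. If $\pi_n\KK(\R)^a=0$, then $\tau-1$ is nilpotent on $\pi_n\K(\R)[\frac12]$. So it suffices to find a subring $\Lambda\subset\Q$ containing $\frac12$ and a non-zero $y$ in the image of $\rho\otimes\Lambda$ with $\tau y=-y$.

Suppose that $R\otimes\Q\neq0$, and take $\Lambda=\Q$ and $n=5,9,13,\ldots$. The unit of $H\R$ and the isomorphism $K_n(\mathbb{S})\otimes\Q\cong K_n(\Z)\otimes\Q$ show that the image of $\rho\otimes\Q$ contains that of $K_n(\Z)\otimes\Q$. Every finitely generated $\Q$-subalgebra of $R\otimes\Q$ maps to a number field. By transfer, and because $K$-theory commutes with filtered colimits, $K_n(\Z)\otimes\Q\ra K_n(R)\otimes\Q$ is injective. This provides $y$.

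Otherwise $R$ has characteristic $N>1$, and we take $\Lambda=\Z[\frac1{2N}]$. The homotopy groups of $H\R$ are killed by $N$, so $BGL(H\R)\ra BGL(R)$ is a $\Lambda$-homology equivalence and $\rho\otimes\Lambda$ is an isomorphism. For the same reason
$$K_n(\Z/N)\otimes\Lambda\cong\bigoplus_{p\mid N}K_n(\F_p)\otimes\Lambda.$$
Fix a prime $p\mid N$. Then $R/p\neq0$, and each of its finitely generated subrings maps to a finite field. So $K_n(\F_p)\ra K_n(R/p)$ is injective, and $K_n(\F_p)\otimes\Lambda$ embeds equivariantly in $K_n(R)\otimes\Lambda$. As $i$ runs through the odd primes, the integers $(p^i-1)/(p-1)$ are pairwise coprime and greater than $1$. Hence $K_{2i-1}(\F_p)\otimes\Lambda\neq0$ for almost all such $i$, and $\tau$ acts on this group by $-1$.
\end{proof}

If $\R$ is braided, then $R$ is commutative, and $R=0$ means that $H\R$ is contractible. So for a braided bimonoidal groupoid with faithful translations, the involution $\iota$ is non-trivial if and only if $H\R$ is not contractible.

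\end{document}
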